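\documentclass[12pt]{amsart}
\usepackage{amssymb}

\def\sco#1{{\sb{<#1>}}}
\def\M{{\mathcal M}}
\def\cA{{\mathcal A}}
\def\cB{{\mathcal B}}
\def\cF{{\mathcal F}}
\def\cG{{\mathcal G}}
\def\cI{{\mathcal I}}
\def\cO{{\mathcal O}}
\def\cS{{\mathcal S}}
\def\cT{{\mathcal T}}
\def\p{{\mathfrak p}}
\def\q{{\mathfrak q}}
\def\one{{\mathbf 1}}
\def\ot{\otimes}
\def\ol{\overline}
\def\la{\triangleright}
\def\ra{\triangleleft}
\def\eps{\epsilon}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\ann}{ann}
\DeclareMathOperator{\core}{core}
\DeclareMathOperator{\Jac}{Jac}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{theorem}[proposition]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\theoremstyle{remark}
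\newtheorem{remark}[proposition]{Remark}

\begin{document}

\title[Krull relations]{Krull relations for finite-dimensional Hopf
algebras and quantum groupoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The six Krull relations of Montgomery and Schneider (lying over,
incomparability, going up, and their duals) are proved for faithfully flat
Galois extensions over every finite-dimensional Hopf algebra. No condition
is imposed on the field or on the algebras. The bimodule underlying the
coring of a Doi-Koppinen datum is viewed as part of an action of a finite
tensor category. Such an action, on any abelian category, is shown to take
simple objects to objects of finite length. The Krull relations, together
with their analogues for comodule algebras over finite quantum groupoids,
are derived by applying this result to a localised category of bimodules.
\end{abstract}
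\maketitle

\section{Introduction}
The prime ideals of a crossed product by a finite group were compared with
those of the coefficient ring by Lorenz and Passman \cite{LP}, and rings
graded by a finite group were treated by Cohen and Montgomery \cite{CM}.
Montgomery and Schneider \cite{MS1} placed these results in the setting of a
faithfully flat Galois extension over a finite-dimensional Hopf algebra $H$.
They singled out six {\em Krull relations}: lying over (which includes a
bound on the number of primes and a nilpotence condition), incomparability,
going up, and a dual of each. Their strongest results are for semisolvable
$H$. Some of the relations are known for pointed Hopf algebras
\cite{Chi} \cite{MS1}, and further cases were obtained by lifting and
twisting in \cite{MS2}. Whether the relations hold for every
finite-dimensional Hopf algebra was left open (see also \cite{Mon}). The
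results in this direction known to us which allow an arbitrary $H$ place
finiteness conditions on the algebra instead, as in \cite{SVO} \cite{Sk1};
a survey is given in \cite{Sk2}. In this paper we prove all six relations
for every finite-dimensional Hopf algebra over any field, with the optimal
bound $\dim H$ on the number of primes and on the exponent of nilpotence
(Theorem~\ref{thm.krull}).

Brzezi\'nski, Caenepeel and Militaru
\cite{BCM} attach to a Doi-Koppinen datum $(H,A,C)$ over a
noncommutative algebra $R$ an $A$-coring $C\ot_RA$, and study
Doi-Koppinen modules through this coring and its induction functor. The
bimodule $C\ot_RA$ makes sense for any $H$-module in place of $C$, and the
Krull relations can be expressed in terms of these bimodules alone. We prove
that tensoring with them takes simple objects to objects of finite length.
This holds for an action of a finite tensor category on an arbitrary abelian
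category (Theorem~\ref{thm.length}). The generality is needed, because a
prime factor ring of $A$ need not be a simple bimodule until one passes to a
quotient category. It also means that finite quantum groupoids are covered
along with Hopf algebras.

Several ideas are borrowed. Proposition~\ref{prop.orbit}, which assumes
finite length, is a version of the projectivity theorems of Skryabin
\cite{Sk1} and of Coulembier, Stroi\'nski and Zorman \cite{CSZ}. We prove it
because our morphism spaces may be infinite-dimensional. The main step,
Proposition~\ref{prop.width}, uses slopes in the manner of Harder and
Narasimhan \cite{HN} and a form of a lemma of Amitsur \cite{Ami}. The quotient
category in Section~4 plays the part of the Martindale ring of quotients in
\cite{LP}.

\section{Preliminaries}
\subsection{Notation}\label{subs.notation}
We work over an arbitrary field $k$. Algebras are unital, ideals are
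two-sided, and ${}_A\M$ is the category of all left $A$-modules. Categories
and functors are $k$-linear, and abelian categories are well-powered. The
length of an object $M$ is $\ell(M)$. An object of a Grothendieck category is
{\em finitely generated} if it is not a directed union of proper subobjects.
By Zorn's lemma a nonzero finitely generated object has a simple quotient.

An essentially small abelian category $\cA$ has an exact full embedding into
the Grothendieck category $\Ind\cA$ of its ind-objects
\cite[Section~8.6]{KS}. An object of $\cA$ is finitely generated in
$\Ind\cA$, and each of its subobjects there is a directed union of subobjects
belonging to $\cA$. It follows that a simple object $S$ of $\cA$ stays simple,
and that $S$ is a subquotient of $M\in\cA$ in $\Ind\cA$ only if it is so in
$\cA$. If $\cA$ is large, we tacitly replace it first by an essentially small
full subcategory which contains the objects under discussion and is closed
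under finite sums, subquotients and the functors in use.

\subsection{Finite tensor categories and their actions}\label{subs.actions}
A {\em finite tensor category} $\cT$ is a rigid monoidal category, equivalent
as a category to the finite-dimensional modules over a finite-dimensional
algebra, whose unit $\one$ is simple with $\End(\one)=k$. We use the following
facts from \cite[Sections~3.3, 4.2, 4.5, 6.1]{EGNO}, whose proofs apply over
any field. The tensor product is exact. Duals of projective objects are
projective, and so are tensor products with a projective factor. The
Frobenius-Perron dimension $d$ is a real function on objects which is additive
on exact sequences, multiplicative on tensor products and positive on nonzero
objects. We fix a projective generator $P$ of $\cT$ and put
$$ n=d(P)\geq 1. $$
The duals $P^*$ and ${}^*P$ are projective generators too. Every simple object
is a quotient of $P$, so for all $V\in\cT$,
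\begin{equation}\label{eq.hom}
\dim_k\Hom(P,V)\geq \ell(V)\geq d(V)/n .
\end{equation}
For the modules over a finite-dimensional Hopf algebra $H$ we have
$d=\dim_k$. In that case we take $P=H$, so that $n=\dim H$.

Let $L_l$ be the simple objects of $\cT$ and $P_l$ their projective covers.
Put $e_l=\dim_k\End(L_l)$ and $c_l=d(L_l)/e_l>0$. If $\varphi$ is a real
function on isomorphism classes of projective objects, additive on direct
sums, then
\begin{equation}\label{eq.regular}
\sum_l c_l\,\varphi(V\ot P_l)=d(V)\sum_l c_l\,\varphi(P_l)
=\sum_l c_l\,\varphi(P_l\ot V).
\end{equation}
Indeed, $P_j$ occurs in $V\ot P_l$ with multiplicity
$[{}^*V\ot L_j:L_l]\,e_l/e_j$. This gives the first equality with $d({}^*V)$
in place of $d(V)$, and the case $\varphi=d$ shows that $d({}^*V)=d(V)$. The
second equality is symmetric.

An {\em action} of $\cT$ on an abelian category $\cA$ is a left module
category structure $(V,M)\mapsto V\la M$ which is exact in $V$. Right actions
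are written $M\ra V$. They are left actions of $\cT$ with the reversed tensor
product, so our results apply to them as well. The functor $V\la-$ has left
adjoint $V^*\la-$ and right adjoint ${}^*V\la-$, hence it preserves limits and
colimits. Since $\one$ is a quotient of $P$, every $M$ is a quotient of
$P\la M$. An action extends to $\Ind\cA$, and it gives an action of the finite
tensor category $\cT^{op}$ (arrows reversed) on $\cA^{op}$.

In a Grothendieck category $V\la-$ preserves finitely generated objects. For
if $M$ is finitely generated and $V\la M$ is a directed union of subobjects
$N_i$, then the unit $M\to{}^*V\la(V\la M)$ factors through some
${}^*V\la N_i$, and so $N_i=V\la M$.

\subsection{Comodule algebras over a finite quantum groupoid}
\label{subs.groupoid}
For bialgebroids and Doi-Koppinen data we follow \cite{BCM}. By a {\em finite
quantum groupoid} we mean a finite-dimensional $R$-bialgebroid $H$ whose
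finite-dimensional left modules form a finite tensor category $\cT$ under
$\ot_R$. Finite-dimensional Hopf algebras are examples, with $R=k$. For the
realisation of general finite tensor categories in this form see \cite{BLV}.

Let $A$ be a left $H$-comodule algebra, with coaction
$a\mapsto a\sco{-1}\ot_Ra\sco 0$. For $V\in\cT$ and $M\in{}_A\M$ put
\begin{equation}\label{eq.action}
V\la M=V\ot_RM,\qquad
a\cdot(v\ot_Rm)=a\sco{-1}\cdot v\ot_Ra\sco 0\cdot m .
\end{equation}
As in \cite[Proposition~4.1]{BCM}, this is an $A$-module because the coaction
is an algebra map into $H\times_RA$. Coassociativity and counitality make the
associativity and unit isomorphisms of $\ot_R$ linear over $A$. Objects of
$\cT$ have duals, so they are projective over $R$ on both sides, and exact
sequences in $\cT$ split as sequences of right $R$-modules. Thus
(\ref{eq.action}) is an action of $\cT$ on ${}_A\M$.

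If $C$ is a coalgebra in $\cT$, then $(H,A,C)_R$ is a Doi-Koppinen datum and
$C\la A$ is its coring. The Doi-Koppinen modules are the comodules of this
coring, i.e., of the exact comonad $C\la-$. They form an abelian category, and
the forgetful functor to ${}_A\M$ is exact and left adjoint to the induction
functor $C\ot_R-$ \cite[Section~4]{BCM}.

\section{Orbits of simple objects}

Throughout this section a finite tensor category $\cT$ acts on an abelian
category $\cA$. Our aim is to show that $V\la S$ has finite length whenever
$S$ is simple. We begin by describing what follows once this is known.

\begin{definition}
For a simple object $S$ let $\langle S\rangle$ be the full subcategory of
subquotients of the objects $V\la S$, $V\in\cT$. The {\em orbit} $\cO(S)$ is
the set of isomorphism classes of simple objects of $\langle S\rangle$.
\end{definition}

Note that $\langle S\rangle$ is closed under finite sums, subquotients and
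the action.

\begin{proposition}\label{prop.orbit}
Let $S$ be a simple object such that $P\la S$ has finite length.

(1) If $S',S''\in\cO(S)$, then $S''$ is both a quotient and a subobject of
$P\la S'$. In particular $\cO(S')=\cO(S)$.

(2) There is $S'\in\cO(S)$ such that $\ell(V\la S')\leq d(V)$ for all $V$.
Furthermore $|\cO(S)|\leq n$ and $\ell(V\la S)\leq n\,d(V)$.

(3) If $P'\in\cT$ is projective and $M\in\langle S\rangle$, then $P'\la M$ is
projective in $\langle S\rangle$.
\end{proposition}

\begin{proof}
1) Each $V\la S$ is a quotient of a finite sum of copies of $P\la S$. Hence
the objects of $\langle S\rangle$ have finite length, and $\cO(S)$ consists of
the composition factors $S_1=S,S_2,\ldots,S_m$ of $P\la S$. Define matrices
$$ b(V)_{ij}=[V\la S_j:S_i],\qquad a=\sum_lc_l\,b(P_l). $$
Then $b(V\ot W)=b(V)b(W)$, and (\ref{eq.regular}) gives
$b(V)a=ab(V)=d(V)a$. In particular $a^2=\lambda a$, where
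$\lambda=\sum_lc_ld(P_l)>0$. All the entries $a_{jj}$ and $a_{i1}$ are
positive. So the numbers $u_j=\sum_ia_{ij}$ and $v_i=a_{i1}$ are positive, and
they form a row and a column satisfying
\begin{equation}\label{eq.eigen}
ub(V)=d(V)u,\quad b(V)v=d(V)v,\quad ua=\lambda u,\quad av=\lambda v .
\end{equation}

We claim that all entries of $a$ are positive. Let
$Z=\{j\;|\;a_{1j}=0\}$, so that $1\notin Z$. Since
$\lambda a_{1j}\geq a_{1i}a_{ij}$, we have $a_{ij}=0$ for $j\in Z$,
$i\notin Z$. Therefore
$$
\lambda\sum_{i\in Z}u_iv_i=\sum_{i\in Z}\sum_ju_ia_{ij}v_j
=\lambda\sum_{j\in Z}u_jv_j+\sum_{i\in Z,\;j\notin Z}u_ia_{ij}v_j .
$$
The last sum must vanish, while its terms with $j=1$ are positive. Thus $Z$
is empty and $\lambda a_{ij}\geq a_{i1}a_{1j}>0$. In other words, every $S_i$
is a composition factor of every $P\la S_j$.

2) Fix $S'\in\cO(S)$ and let $D=\End(S')$. For $M\in\langle S\rangle$ put
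$$
g(M)=\sum_lc_l\dim_D\Hom(P_l\la S',M),\qquad
\bar g(M)=\sum_i[M:S_i]\,g(S_i).
$$
The dimensions are finite because
$\Hom(P_l\la S',M)\cong\Hom(S',{}^*P_l\la M)$. By adjunction and
(\ref{eq.regular}), $g(V\la M)=d(V)g(M)$. For an exact sequence
$0\to M'\to M\to M''\to0$ we have $g(M)\leq g(M')+g(M'')$. Hence
$g\leq\bar g$, and
\begin{equation}\label{eq.sub}
g(M)\leq g(M')+g(M'')\leq\bar g(M')+\bar g(M'')=\bar g(M).
\end{equation}
On the other hand (\ref{eq.eigen}) gives
$$
\sum_jv_j\,\bar g(V\la S_j)=d(V)\sum_iv_i\,g(S_i)=\sum_jv_j\,g(V\la S_j).
$$
Thus $g=\bar g$ on each $V\la S_j$, and by (\ref{eq.sub}) this equality passes
to subquotients. So $g$ is additive on $\langle S\rangle$, which forces each
functor $\Hom(P_l\la S',-)$ to be exact on $\langle S\rangle$. This proves (3)
for simple $M$, and the general case follows by induction on the length.

3) By step 1), $S'$ is a composition factor of $P\la S''$. Hence
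$n\,g(S'')=g(P\la S'')\geq g(S')>0$, so $S''$ is a quotient of $P\la S'$.
Exchanging $S'$ and $S''$ and using adjunction, we embed $S''$ in
${}^*P\la S'$, and therefore in $P\la S'$. This proves (1).

Finally take $S'=S_j$ with $u_j$ minimal. The equality
$\sum_iu_ib(V)_{ij}=d(V)u_j$ gives $\ell(V\la S')\leq d(V)$. The rest of (2)
follows because every member of $\cO(S)$ embeds in $P\la S'$.
\end{proof}

To remove the hypothesis of Proposition~\ref{prop.orbit} we need two lemmas.

\begin{lemma}\label{lem.positive}
Let $\cT$ act on an abelian category whose objects have finite length. Let
$\theta$ be a real function on objects, additive on exact sequences, such
that $\theta(V\la X)=d(V)\theta(X)$. Call $X$ {\em positive} if $\theta>0$ on
all nonzero quotients of $X$. If $X$ is positive, then so is $P\la X$.
\end{lemma}

\begin{proof}
Let $\delta(Y)\leq0$ be the least of the finitely many values of $\theta$ on
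quotients of $Y$. A quotient of $Y\oplus Y'$ is an extension of a quotient of
$Y'$ by a quotient of $Y$, so $\delta$ is additive on direct sums. Clearly
$\delta(V\la Y)\leq d(V)\delta(Y)$. Apply (\ref{eq.regular}) to
$\varphi=\delta(-\la X)$. It shows that this inequality is an equality for
each $Y=P_l\la X$, and hence for $Y=P\la X$.

Suppose that $P\la X$ is not positive. Then it has a nonzero quotient $Q$ with
$\theta(Q)=\delta(P\la X)$. By the preceding paragraph ${}^*P\la Q$ minimises
$\theta$ among the quotients of ${}^*P\la(P\la X)$. Hence $\theta\leq0$ on all
subobjects of ${}^*P\la Q$. But adjunction gives a nonzero morphism
$X\to{}^*P\la Q$, and $\theta>0$ on its image, a contradiction.
\end{proof}

\begin{lemma}[cf.\ \cite{Ami}]\label{lem.amitsur}
Let $W\times Y\to Z$, $(w,y)\mapsto wy$, be a bilinear map of vector spaces
over $k$. Suppose that $W$ is finite-dimensional and that $wY$ is
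infinite-dimensional for every $w\neq0$. Then $w\mapsto wy$ is injective for
some $y\in Y$.
\end{lemma}

\begin{proof}
If $k$ is finite, choose a finite-dimensional subspace $Y_0\subseteq Y$ on
which every nonzero $w$ has rank greater than $\dim W$. The kernels of these
maps have fewer than $|Y_0|$ elements altogether, and any $y\in Y_0$ outside
them will do.

If $k$ is infinite, choose $y$ with $\dim Wy$ maximal, and let
$w_1y,\ldots,w_sy$ be a basis of $Wy$. Suppose that $w_0y=0$ with $w_0\neq0$,
and pick $y'$ with $w_0y'\notin Wy$. The vectors $w_0y'$,
$w_1(y+ty'),\ldots,w_s(y+ty')$ are independent for $t=0$, hence for some
$t\neq0$. For this $t$ they all lie in $W(y+ty')$, contrary to the choice of
$y$.
\end{proof}

\begin{proposition}\label{prop.width}
Let $\cA$ be a Grothendieck category and $S$ a simple object. There is a
finite nonempty set $\Sigma$ of isomorphism classes of simple quotients of
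$P\la S$ such that

(a) every simple quotient of $P\la N$, $N\in\Sigma$, belongs to $\Sigma$;

(b) $\Hom(P\la N,N')$ is finite-dimensional over $\End(N')$ for all
$N,N'\in\Sigma$.
\end{proposition}

\begin{proof}
1) Identify $\cT$ with the finite-dimensional right $\End(P)$-modules by means
of $\Hom(P,-)$. For $M,N\in\cA$ let $[M,N]$ be the right $\End(P)$-module
$\Hom(P\la M,N)$, which may be infinite-dimensional. For $F\in\cT$ we have
$$ \Hom(F,[M,N])\cong\Hom(F\la M,N), $$
since both sides are left exact in $F$ and they agree on $P$. Put $T=P\la S$.
For a finite-dimensional subobject $F\subseteq[T,N]$, the morphism
$F\la T\to N$ corresponds to a morphism $F\ot P\to[S,N]$. Denote its image by
$\ol F$. The adjoint morphism $F\to\ol F\ot P^*$ is injective, since its kernel
$F_0$ has $F_0\la T\to N$ equal to zero. Thus $d(F)\leq n\,d(\ol F)$.

Call $F\subseteq[T,N]$ {\em admissible} if $N$ is simple, $F$ is nonzero and
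finite-dimensional, and $F\subseteq[T/T_0,N]$ for some $T_0\subseteq T$ with
$T/T_0$ of finite length. Let
$$ \mu=\sup d(F)/d(\ol F), $$
the supremum being taken over all $N$ and all admissible $F$. The object $T$
is nonzero and finitely generated, so it has a simple quotient. This gives an
admissible $F\cong\one$. Hence $1/n\leq\mu\leq n$. Fix an epimorphism
$(p_1,\ldots,p_r):P^{\oplus r}\to P\ot P$ and put $\eps=1/(rn^2)$, so that
$\eps\leq 1/n\leq\mu$.

Triples $(F,M,\phi:F\ot P\to M)$ with $F,M\in\cT$ form an abelian category
whose objects have finite length, and $\cT$ acts on it by tensoring on the
left. We omit $\phi$ from the notation. Lemma~\ref{lem.positive} applies to
the function
$$ \theta(F,M)=d(F)-(\mu-\eps)\,d(M). $$
Choose an admissible $F$ of minimal length subject to $\theta(F,\ol F)>0$. A
proper subobject $(F_1,M_1)$ of $(F,\ol F)$ has $M_1\supseteq\ol{F_1}$ and
$F_1\neq F$, so $\theta(F_1,M_1)\leq\theta(F_1,\ol{F_1})\leq0$. Therefore
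$(F,\ol F)$ is positive.

Fix a subobject $T_0$ witnessing that this $F$ is admissible. From now on call
a nonzero finite-dimensional $F\subseteq[T/T_0,N]$, with $N$ simple, {\em good}
if $(F,\ol F)$ is positive. Let $\Sigma$ consist of those $N$ for which a good
$F$ exists. We have just seen that $\Sigma$ is nonempty.

2) Let $F\subseteq[T/T_0,N]$ be good. We view $\Hom(P,\ol F)$ and
$U_N=\Hom(T/T_0,N)$ as subspaces of
$$ \Hom(P,[S,N])=\Hom(T,N)=\Hom(\one,[T,N]), $$
and claim that
\begin{equation}\label{eq.key}
\dim_k\frac{\Hom(P,\ol F)+U_N}{U_N}<\eps\,d(\ol F).
\end{equation}
Take a basis $w_1,\ldots,w_s$ of $\Hom(P,\ol F)$. It defines a subobject
$F'\cong\one^{\oplus s}$ of $[T,N]$ with $\ol{F'}\subseteq\ol F$. The sum
$F+F'$ is admissible: intersect $T_0$ with the kernels of the $w_i:T\to N$.
Since $\ol{F+F'}=\ol F$, it follows that $d(F+F')\leq\mu\,d(\ol F)$. The object
$F\cap F'$ is a sum of copies of $\one$, and
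$\Hom(\one,F\cap F')\subseteq\Hom(P,\ol F)\cap U_N$. So the left hand side of
(\ref{eq.key}) is at most
$$
d(F')-d(F\cap F')=d(F+F')-d(F)\leq\mu\,d(\ol F)-d(F)<\eps\,d(\ol F),
$$
where the last inequality is $\theta(F,\ol F)>0$. This proves the claim.

Comparing (\ref{eq.key}) with (\ref{eq.hom}) we see that $U_N\neq0$. Thus
every member of $\Sigma$ is a quotient of $T/T_0$, and $\Sigma$ is finite.

3) Let $F\subseteq[T/T_0,N]$ be good, let $N'$ be simple and let
$y:P\la N\to N'$ be nonzero. The morphism $F\la T\to N$ is an epimorphism, so
the composite $(P\ot F)\la T\to P\la N\to N'$ is nonzero. Let
$yF\subseteq[T/T_0,N']$ be the image of the corresponding morphism from
$P\ot F$. Then $\ol{yF}$ is the image of the analogous morphism
$P\ot\ol F\to[S,N']$, and $(yF,\ol{yF})$ is a quotient of $P\la(F,\ol F)$. By
Lemma~\ref{lem.positive}, $yF$ is good. This proves (a). Note also that
$d(\ol{yF})\leq n\,d(\ol F)$.

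4) Keep $F$, $N$ and $N'$, and suppose that $Y=\Hom(P\la N,N')$ is
infinite-dimensional over $D'=\End(N')$. Put $W=\Hom(P,\ol F)$. A nonzero
$w\in W$ is an epimorphism $T\to N$, so the $D'$-linear map
$$
Y\to\Hom(T,N')^r,\qquad
y\mapsto\bigl(y\circ(P\la w)\circ(p_i\la S)\bigr)_{i=1}^r ,
$$
is injective. The space $U_{N'}$ is finite-dimensional over $D'$, because
$T/T_0$ has finite length. Hence the resulting bilinear map
$$ W\times Y\to\bigl(\Hom(T,N')/U_{N'}\bigr)^r $$
satisfies the hypothesis of Lemma~\ref{lem.amitsur}. Choose $y$ as in that
lemma; it is nonzero since $W\neq0$. Viewed as a morphism $P\to[S,N']$, the
$i$-th component above is the composite
$P\to P\ot P\to P\ot\ol F\to\ol{yF}$. So $W$ embeds in the $r$-th power of
$(\Hom(P,\ol{yF})+U_{N'})/U_{N'}$. Using (\ref{eq.hom}), and (\ref{eq.key})
for $yF$, we obtain
$$
d(\ol F)/n\leq\dim_kW<r\eps\,d(\ol{yF})\leq r\eps n\,d(\ol F)=d(\ol F)/n .
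$$
This contradiction proves (b).
\end{proof}

\begin{proposition}\label{prop.depth}
Let $\cA$ be a Grothendieck category, and let $\Sigma$ be a finite nonempty
set of isomorphism classes of simple objects satisfying (a) and (b) of
Proposition~\ref{prop.width}. Then $P\la N$ has finite length for some
$N\in\Sigma$.
\end{proposition}

\begin{proof}
1) We may take $\Sigma$ minimal. For $N\in\Sigma$ the set of simple quotients
of $P\la N$ again satisfies (a) and (b), since $P\ot P$ is a quotient of a sum
of copies of $P$. So every member of $\Sigma$ is a quotient of every $P\la N$,
$N\in\Sigma$.

Put $N_\Sigma=\bigoplus_{N\in\Sigma}N$, $G=P\la N_\Sigma$ and
$\Lambda=\End(G)$. By (b),
$\Lambda\cong\Hom((P^*\ot P)\la N_\Sigma,N_\Sigma)$ has finite length as a
left $\End(N_\Sigma)$-module. Hence $\Lambda$ is left Artinian. Let
$\cI\subseteq\cA$ be the full subcategory of direct summands of finite sums of
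copies of $G$. It is closed under the action. Let $\cF$ be the category of
covariant functors $X$ from $\cI$ to vector spaces such that the left
$\Lambda$-module $X(G)$ has finite length. Evaluation at $G$ identifies $\cF$
with the category of left $\Lambda$-modules of finite length.

For $M\in\cA$ write $h_M$ for the restriction of $\Hom(M,-)$ to $\cI$. Define
$X\ra V=X(V\la-)$. This is exact in $X$, and
\begin{equation}\label{eq.yoneda}
h_M\ra{}^*V\cong h_{V\la M},
\end{equation}
naturally in $M$. As $h_G$ generates $\cF$, it follows that $-\ra V$ preserves
$\cF$. The construction is also exact in $V$, since a short exact sequence in
$\cT$ splits after tensoring with $P$. Thus $\cT$ acts on $\cF$ on the right.

2) We claim that $\cF=\langle X\rangle$ for a simple $X\in\cF$. Take
$N\in\Sigma$. The functor $h_N$ embeds in $h_G$, and it is nonzero because
$\Hom(N,P\la N)\cong\Hom(P^*\la N,N)$. Let $X$ be a simple subfunctor of
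$h_N$. For some $N'\in\Sigma$ there is a nonzero $f:N\to P\la N'$ in
$X(P\la N')$. The natural transformation
$$ h_{N'}\to X\ra P,\qquad u\mapsto(P\la u)\circ f, $$
is injective, since a nonzero $u$ is a monomorphism and then so is $P\la u$.
Hence $h_{N'}\in\langle X\rangle$. By step 1), $G$ is a quotient of $V\la N'$
for some $V$, so $h_G$ embeds in $h_{N'}\ra{}^*V$. The claim follows.

By Proposition~\ref{prop.orbit}(3), the functor $-\ra{}^*P$ now takes every
object of $\cF$ to a projective object. Let $f$ be any morphism in $\cI$, and
let $h_f$ be the corresponding morphism in $\cF$. The image and the cokernel of
$h_f\ra{}^*P$ are projective. By (\ref{eq.yoneda}) and the Yoneda lemma there
is a morphism $\sigma$ in $\cI$ such that
\begin{equation}\label{eq.split}
(P\la f)\circ\sigma\circ(P\la f)=P\la f .
\end{equation}

3) We prove that every $M\in\cA$ with $P\la M\in\cI$ has finite length. This
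applies in particular to $G$. Write $P'=P\ot P$, and use induction on the
length of $h_{P'\la M}$ in $\cF$. Let $M\neq0$. It is a quotient of a finite
sum of copies of $G$, hence finitely generated. By (a) there is an epimorphism
$q:M\to N$ with $N\in\Sigma$. Apply (\ref{eq.split}) to $f=P\la q$. It shows
that $P'\la q$ splits, so
$$ P'\la M\cong(P'\la\ker q)\oplus(P'\la N). $$
The projective object $P$ is a quotient, hence a summand, of $P'$. So
$P\la\ker q\in\cI$, and $\ker q$ has finite length by induction.
\end{proof}

Together these propositions give the main result of the section.

\begin{theorem}\label{thm.length}
Let a finite tensor category $\cT$ act on an abelian category $\cA$. For every
simple $S\in\cA$ and every $V\in\cT$, the object $V\la S$ has length at most
$n\,d(V)$. All the conclusions of Proposition~\ref{prop.orbit} hold for $S$.
\end{theorem}

\begin{proof}
It is enough to show that $P\la S$ has finite length, and this may be done in
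$\Ind\cA$. By Propositions~\ref{prop.width} and \ref{prop.depth}, $P\la S$ has
a simple quotient $N$ such that $P\la N$ has finite length. By adjunction $S$
embeds in ${}^*P\la N$. So $P\la S$ lies in $\langle N\rangle$, whose objects
have finite length.
\end{proof}

The next consequence will be used for going up. The object $M$ in it is
arbitrary.

\begin{corollary}\label{cor.subquotient}
If a simple object $S$ is a subquotient of $V\la M$, then some member of
$\cO(S)$ is a subquotient of $M$.
\end{corollary}

\begin{proof}
Replacing $\cA$ by $\Ind\cA$, we may assume that $S$ has an injective hull
$Y$. There is a nonzero morphism $V\la M\to Y$. Let $M'\neq0$ be the image of
its adjoint $M\to{}^*V\la Y$. It suffices to embed a member of $\cO(S)$ in
$M'$.

We work in $\cG=\Ind(\cA^{op})$. There we have an epimorphism $Y\to S$. As $S$
is essential in $Y$ in $\cA$, the kernel of this epimorphism contains every
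proper subobject of $Y$ belonging to $\cA^{op}$, and hence every proper
subobject in $\cG$. Furthermore $M'$ is a nonzero finitely generated quotient
of ${}^*V\la Y$. Let $S'$ be a simple quotient of $M'$. Adjunction gives a
nonzero morphism $Y\to W\la S'$ for some $W$, and $S$ is a quotient of its
image. Thus $S\in\cO(S')$, and so $S'\in\cO(S)$ by Theorem~\ref{thm.length}. A
composition series of $P\la S$ in $\cA^{op}$ remains one in $\cG$. Therefore
$S'$ comes from the orbit of $S$ in $\cA$, and the epimorphism $M'\to S'$ of
$\cG$ is the required monomorphism $S'\to M'$ of $\cA$.
\end{proof}

We also obtain a form of Clifford's theorem for Doi-Koppinen modules.

\begin{corollary}\label{cor.clifford}
Let $(H,A,C)_R$ be a Doi-Koppinen datum in which $H$ is a finite quantum
groupoid and $C$ is finite-dimensional. Then every simple Doi-Koppinen module
has length at most $n\,d(C)$ as an $A$-module.
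\end{corollary}

\begin{proof}
A simple Doi-Koppinen module $M$ is a simple module of the monad $C^*\la-$,
the left adjoint of the comonad $C\la-$. Hence $M$ is a quotient of
$C^*\la M_0$ for any nonzero cyclic $A$-submodule $M_0$. Thus $M$ is finitely
generated over $A$, and it has a simple quotient $S$ in ${}_A\M$. By adjunction
$M$ embeds in the induced module $C\ot_RS$. Now apply
Theorem~\ref{thm.length}.
\end{proof}

\section{Bimodules associated to an action and the Krull relations}

We now apply Theorem~\ref{thm.length} to ideals. Let $A$ be an algebra and let
$\cT$ act on ${}_A\M$. For example, $A$ may be any comodule algebra over a
finite quantum groupoid.

By the Eilenberg-Watts theorem $V\la M\cong\Gamma_V\ot_AM$, where
$V\mapsto\Gamma_V=V\la A$ is a monoidal functor from $\cT$ to $A$-bimodules.
For a comodule algebra, $\Gamma_V=V\ot_RA$. A monoidal functor preserves duals,
so $\Gamma_V$ is finitely generated projective on both sides. Consequently
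$\cT$ acts on the category of $A$-bimodules on the left and on the right, by
$$ V\la M=\Gamma_V\ot_AM,\qquad M\ra V=M\ot_A\Gamma_V . $$
The right $A$-linear maps from $\Gamma_V$ to $M$ form the bimodule
\begin{equation}\label{eq.dual}
\Hom_{-A}(\Gamma_V,M)\cong M\ra V^* .
\end{equation}
We write $\ann M$ for the left annihilator of $M$.

\begin{definition}
An ideal $I$ of $A$ is {\em stable} if $IM=0$ implies $I(V\la M)=0$, for all
$M\in{}_A\M$ and $V\in\cT$. A stable ideal $I\neq A$ is {\em stably prime} if
$L_1L_2\not\subseteq I$ whenever $L_1,L_2\not\subseteq I$ are stable ideals.
\end{definition}

An ideal $I$ is stable if and only if $I\Gamma_V=\Gamma_VI$ for all $V$. This
condition is clearly sufficient. If $I$ is stable, the case $M=A/I$ gives
$I\Gamma_V\subseteq\Gamma_VI$. Also $I$ annihilates
$\Hom_A(\Gamma_V,M)\cong{}^*V\la M$ for $M=\Gamma_V/I\Gamma_V$, which gives the
opposite inclusion. In particular, sums and products of stable ideals are
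stable. The largest stable ideal contained in an ideal $J$ is denoted by
$\core J$. The core of a prime ideal is stably prime. For any $M\in{}_A\M$,
\begin{equation}\label{eq.core}
\core(\ann M)=\ann(P\la M).
\end{equation}
Indeed, $I=\ann(P\la M)$ lies between $\core(\ann M)$ and $\ann M$. It
annihilates every $V\la(P\la M)$, and every $A/I$-module is obtained from
$P\la M$ by taking products, submodules, sums and quotients. So $I$ is stable.

By (\ref{eq.core}), $a\in\core J$ if and only if
$a\Gamma_P\subseteq\Gamma_PJ$. Since $\Gamma_P$ is finitely generated on the
right, cores commute with directed unions. Hence an ideal with core $I$ is
contained in an ideal which is maximal among those with core $I$. If $I$ is
stably prime, such a maximal ideal is prime, because two strictly larger ideals
have cores whose product is not in $I$.

Fix a stably prime ideal $I$. Let $\cS$ be the class of bimodules $M$ such that
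$ML=0$ for some stable ideal $L\not\subseteq I$. It is a Serre subcategory,
preserved by both actions. So $\cT$ acts on both sides of the quotient $\cB$ of
the category of $A$-bimodules by $\cS$. Call a bimodule {\em torsion-free} if
it has no nonzero sub-bimodule in $\cS$. If $N$ is torsion-free, every morphism
$M\to N$ in $\cB$ is represented by a bimodule map $ML\to N$, for some stable
$L\not\subseteq I$.

We say that an ideal $J$ {\em kills} $M$ if $JM\in\cS$. For torsion-free $M$
this means that $JM=0$. The property is unaffected by a bimodule map whose
kernel and cokernel lie in $\cS$, so it depends only on the isomorphism class
of $M$ in $\cB$. It passes to subquotients and to $M\ra V$. If $J$ is stable,
it also passes to $V\la M$. By Theorem~\ref{thm.length} the orbits of either
action partition the simple objects of $\cB$. Therefore:
\begin{itemize}
\item[(R)] simple objects in the same right orbit are killed by the same
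ideals;
\item[(L)] simple objects in the same left orbit are killed by the same stable
ideals.
\end{itemize}

Let $\q_0$ be maximal among the ideals with core $I$, and put $X_0=A/\q_0$.
This bimodule is torsion-free, since $\q_0$ is prime and contains no stable
$L\not\subseteq I$. Its proper quotients lie in $\cS$ by the maximality of
$\q_0$. Thus $X_0$ is a simple object of $\cB$.

\begin{proposition}\label{prop.primes}
Let $I$ be a stably prime ideal of $A$. The prime ideals with core $I$ are
precisely the minimal primes over $I$. Their number is between $1$ and $n$, and
some product of at most $n$ of them, with repetitions allowed, is contained in
$I$.
\end{proposition}

\begin{proof}
1) Let $X_1,\ldots,X_m$ be the left orbit of $X_0$ in $\cB$. By
Theorem~\ref{thm.length}, $m\leq n$ and we may take each $X_i$ to be a
sub-bimodule of $P\la X_0$. Every $V\la X_0$ is a projective right
$A/\q_0$-module, hence torsion-free. So the $X_i$ and the $P\la X_i$ are
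torsion-free. Put $\q_i=\ann X_i$. An ideal kills $X_i$ if and only if it is
contained in $\q_i$. By (L), $\core\q_i=I$.

2) We show that $\q_i$ is maximal among the ideals with core $I$. By
Theorem~\ref{thm.length}, $X_i$ is a quotient in $\cB$ of $P\la X_0$, and hence
of $\Gamma_P$. So there are a stable ideal $L\not\subseteq I$ and a nonzero
bimodule map $g:L\Gamma_P=\Gamma_PL\to X_i$. Define a bimodule map
$$
f:L\to\Hom_{-A}(\Gamma_P,X_i)\cong X_i\ra P^*,\qquad f(a)(z)=g(az).
$$
The ideal $\ker f$ annihilates the image of $g$, and this image is isomorphic
to $X_i$ in $\cB$. Hence $\ker f\subseteq\q_i$.

Let $J\supseteq\q_i$ be an ideal with core $I$. In $\cB$ the object $A/J$ is
nonzero and isomorphic to $(L+J)/J$, which is a quotient of $L/\ker f$. So
$A/J$ has a simple subquotient in the right orbit of $X_i$. This subquotient is
killed by $J$. By (R), $J$ kills $X_i$, and therefore $J=\q_i$. In particular
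the $\q_i$ are prime, and there are no strict inclusions among them.

3) By Theorem~\ref{thm.length} there is $j$ such that $P\la X_j$ has length at
most $n$ in $\cB$. Its composition factors are among the $X_i$. If $J_1$ kills
a sub-bimodule and $J_2$ kills the quotient by it, then $J_1J_2$ kills the
whole bimodule. So a product of at most $n$ of the $\q_i$ kills the
torsion-free bimodule $P\la X_j$. By (\ref{eq.core}) this product is contained
in $\core\q_j=I$. Every prime containing $I$ thus contains some $\q_i$, and by
step 2) it equals $\q_i$ if its core is $I$. All the assertions follow.
\end{proof}

\begin{proposition}\label{prop.goingup}
Let $J$ be any ideal of $A$, and let $I$ be a stably prime ideal containing
$\core J$. Then $J$ is contained in a prime ideal with core $I$.
\end{proposition}

\begin{proof}
Let $\cB$ and $X_0=A/\q_0$ be as above. By (\ref{eq.core}) and
(\ref{eq.dual}), the map sending $a$ to $z\mapsto az\ot_A1$ induces an
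embedding of bimodules
$$
A/\core J\to\Hom_{-A}(\Gamma_P,P\la A/J)\cong(P\la A/J)\ra P^* .
$$
Since $\core J\subseteq\q_0$, the simple object $X_0$ is a subquotient of the
right hand side. Apply Corollary~\ref{cor.subquotient} in $\cB$ twice. First,
$P\la A/J$ has a simple subquotient $Y$ in the right orbit of $X_0$. Second,
$A/J$ has a simple subquotient $X$ in the left orbit of $Y$.

The stable ideal $I$ kills $X_0$, hence it kills $X$ by (R) and (L). The ideal
$J$ kills $X$ too, and so does $J+I$. Applying (L) and (R) to $\core(J+I)$, we
find that it kills $X_0$, i.e., it lies in $\q_0$. Therefore $\core(J+I)=I$.
Now take an ideal containing $J+I$ and maximal among those with core $I$.
\end{proof}

It remains to translate these results into the language of \cite{MS1}. Let $H$
be a Hopf algebra of finite dimension $n$, let $E$ be a left $H$-comodule
algebra with coaction $\rho$, and let $B$ be the subalgebra of coinvariants.
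(Right coactions are covered by passing to $H^{cop}$.) The extension
$B\subseteq E$ is {\em faithfully flat $H$-Galois} if $E$ is faithfully flat
over $B$ and the map $E\ot_BE\to H\ot E$,
$x\ot_By\mapsto x\sco{-1}\ot x\sco 0y$, is bijective. The antipode of $H$ is
bijective, so Schneider's theorem \cite[Theorem~I]{Sch} applies. It states that
$E\ot_B-$ is an equivalence from ${}_B\M$ to the category ${}^H_E\M$ of
Doi-Koppinen modules of $(H,E,H)$, with inverse given by coinvariants, and that
the same holds for right modules.

An ideal $I$ of $B$ is {\em $H$-stable} if $IE=EI$. For an ideal $\q$ of $B$,
the largest $H$-stable ideal contained in $\q$ is denoted by $(\q:H)$. A prime
$\p$ of $E$ {\em lies over} a prime $\q$ of $B$ if $\p\cap B=(\q:H)$.

\begin{theorem}\label{thm.krull}
Let $H$ be a Hopf algebra of finite dimension $n$ over a field, and let
$B\subseteq E$ be a faithfully flat $H$-Galois extension. Let $\p,\p'$ denote
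primes of $E$, and $\q,\q'$ primes of $B$. Then the following hold.
\begin{itemize}
\item[(1)] {\em Lying over.} The primes lying over $\q$ are the minimal primes
over $(\q:H)E$. Their number is between $1$ and $n$, and the $n$-th power of
their intersection is contained in $(\q:H)E$.
\item[(2)] {\em Incomparability.} If $\p\subsetneq\p'$, then
$\p\cap B\neq\p'\cap B$.
\item[(3)] {\em Going up.} If $\q\subseteq\q'$ and $\p$ lies over $\q$, then
some $\p'\supseteq\p$ lies over $\q'$.
\item[(1$'$)] The primes over which $\p$ lies are the minimal primes over
$\p\cap B$. Their number is between $1$ and $n$, and the $n$-th power of their
intersection is contained in $\p\cap B$.
\item[(2$'$)] If $\q\subsetneq\q'$, then $(\q:H)\neq(\q':H)$.
\item[(3$'$)] If $\p\subseteq\p'$ and $\p$ lies over $\q$, then $\p'$ lies over
some $\q'\supseteq\q$.
\end{itemize}
\end{theorem}

\begin{proof}
1) The finite-dimensional $H$-modules act on ${}_E\M$ by (\ref{eq.action}). For
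an ideal $J$ of $E$, equation (\ref{eq.core}) reads
$\core J=\rho^{-1}(H\ot J)$. Hence the stable ideals of $E$ are the ideals
which are subcomodules, and $(\core J)\cap B=J\cap B$. By Schneider's theorem a
stable ideal $J$ satisfies $J=E(J\cap B)=(J\cap B)E$. Conversely, if $I$ is an
$H$-stable ideal of $B$, then $IE$ is a stable ideal of $E$, and $IE\cap B=I$
by faithful flatness. So $I\mapsto IE$ is a bijection from the $H$-stable ideals
of $B$ to the stable ideals of $E$. It preserves inclusions in both directions,
and it preserves products.

2) The finite-dimensional left $H$-comodules form a finite tensor category with
projective generator $H$, of dimension $n$. It acts on ${}^H_E\M$ on the right
by $N\mapsto N\ot V$, where $E$ acts on the first factor and the coaction is
diagonal. Transport this action to ${}_B\M$. We claim that the stable ideals of
$B$ are exactly the $H$-stable ones.

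Let $M\in{}_B\M$ and $N=E\ot_BM$. If $IE=EI$ and $IM=0$, then $I$ annihilates
$N$, hence also the coinvariants $M\ra V$ of $N\ot V$. So $I$ is stable. For
the converse, the map $x\ot h\mapsto x\sco 0\ot x\sco{-1}h$ is a $B$-linear
bijection of $N\ot H$ which turns the diagonal coaction into the coaction on
the second factor. Hence
\begin{equation}\label{eq.restrict}
M\ra H\cong E\ot_BM
\end{equation}
as $B$-modules. If $I$ is stable, the case $M=B/I$ gives $IE\subseteq EI$. Then
$EI$ is a stable ideal of $E$, and $EI=(EI\cap B)E=IE$ by step 1). This proves
the claim.

3) We now have $\core\q=(\q:H)$ and $\core\p=(\p\cap B)E$. The bijection of
step 1) matches the stably prime ideals of $B$ and of $E$, and $\p$ lies over
$\q$ exactly when their cores correspond. Propositions~\ref{prop.primes} and
\ref{prop.goingup} for $E$ give (1), (2) and (3). The same propositions for $B$
give (1$'$), (2$'$) and (3$'$).
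\end{proof}

In the last result $\Jac$ denotes the Jacobson radical.

\begin{corollary}
In the setting of Theorem~\ref{thm.krull}, let $\p$ lie over $\q$. Then $\p$ is
left primitive if and only if $\q$ is. Furthermore
$$ \Jac(E)^n\subseteq\Jac(B)E,\qquad \Jac(B)^n\subseteq\Jac(E). $$
\end{corollary}

\begin{proof}
A prime which is minimal over the annihilator of a module of finite length is
the annihilator of a composition factor, and so it is primitive.

Suppose that $\q=\ann S$ for a simple $B$-module $S$. Then $N=E\ot_BS$ is a
simple Doi-Koppinen module, so it has finite length over $E$ by
Corollary~\ref{cor.clifford}. The map $h\ot x\mapsto x\sco{-1}h\ot x\sco 0$ is
an isomorphism of $E$-modules $N^{\oplus n}\to H\la N$. By (\ref{eq.core}) the
annihilator of $N$ in $E$ is therefore stable. By (\ref{eq.core}) and
(\ref{eq.restrict}) it meets $B$ in $(\q:H)$, so it equals $(\q:H)E$. Thus $\p$
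is primitive by Theorem~\ref{thm.krull}(1).

Suppose that $\p=\ann S$ for a simple $E$-module $S$. The induced Doi-Koppinen
module $H\ot S$ has finite length by Theorem~\ref{thm.length}. Its coinvariants
form the $B$-module $S$, which therefore has finite length. The annihilator of
this module is $\p\cap B$, so $\q$ is primitive by
Theorem~\ref{thm.krull}(1$'$).

It now follows from (1$'$) that $\Jac(B)^n$ lies in every primitive ideal of
$E$. By (1), $\Jac(E)^n$ lies in the intersection of the ideals $(\q:H)E$ over
all primitive $\q$. This intersection is a stable ideal whose intersection with
$B$ lies in $\Jac(B)$, so it is contained in $\Jac(B)E$.
\end{proof}

\begin{remark}
The bounds in Theorem~\ref{thm.krull}(1) are attained already for $B=k$ and
$E=H$. The algebra of functions on a group of order $n$ has $n$ primes. In
characteristic $p$, the Hopf algebra $k[x]/(x^p)$ with $x$ primitive has
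dimension $p$, and its only prime has index of nilpotence $p$. The extensions
$H\subseteq H\#H^*\cong M_n(k)$, for the same two Hopf algebras, show that the
bounds in (1$'$) are attained too.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Ami} S.A.\ Amitsur. Generalized polynomial identities and pivotal
monomials. {\em Trans.\ Amer.\ Math.\ Soc.} 114 (1965), 210--226.

\bibitem{BLV} A.\ Brugui\`eres, S.\ Lack and A.\ Virelizier. Hopf monads on
monoidal categories. {\em Adv.\ Math.} 227 (2011), 745--800.

\bibitem{BCM} T.\ Brzezi\'nski, S.\ Caenepeel and G.\ Militaru. Doi-Koppinen
modules for quantum groupoids. {\em J.\ Pure Appl.\ Algebra} 175 (2002),
45--62.

\bibitem{Chi} W.\ Chin. Spectra of smash products. {\em Israel J.\ Math.} 72
(1990), 84--98.

\bibitem{CM} M.\ Cohen and S.\ Montgomery. Group-graded rings, smash products,
and group actions. {\em Trans.\ Amer.\ Math.\ Soc.} 282 (1984), 237--258.

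\bibitem{CSZ} K.\ Coulembier, M.\ Stroi\'nski and T.\ Zorman. Simple algebras
and exact module categories. Preprint, 2025.

\bibitem{EGNO} P.\ Etingof, S.\ Gelaki, D.\ Nikshych and V.\ Ostrik.
{\em Tensor Categories}. Math.\ Surveys Monogr.\ 205, Amer.\ Math.\ Soc., 2015.

\bibitem{HN} G.\ Harder and M.S.\ Narasimhan. On the cohomology groups of
moduli spaces of vector bundles on curves. {\em Math.\ Ann.} 212 (1975),
215--248.

\bibitem{KS} M.\ Kashiwara and P.\ Schapira. {\em Categories and Sheaves}.
Grundlehren Math.\ Wiss.\ 332, Springer, 2006.

\bibitem{LP} M.\ Lorenz and D.S.\ Passman. Prime ideals in crossed products of
finite groups. {\em Israel J.\ Math.} 33 (1979), 89--132.

\bibitem{Mon} S.\ Montgomery. Hopf Galois theory: a survey. {\em Geom.\ Topol.\
Monogr.} 16 (2009), 367--400.

\bibitem{MS1} S.\ Montgomery and H.-J.\ Schneider. Prime ideals in Hopf Galois
extensions. {\em Israel J.\ Math.} 112 (1999), 187--235.

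\bibitem{MS2} S.\ Montgomery and H.-J.\ Schneider. Krull relations in Hopf
Galois extensions: lifting and twisting. {\em J.\ Algebra} 288 (2005),
364--383.

\bibitem{Sch} H.-J.\ Schneider. Principal homogeneous spaces for arbitrary Hopf
algebras. {\em Israel J.\ Math.} 72 (1990), 167--195.

\bibitem{Sk1} S.\ Skryabin. Projectivity and freeness over comodule algebras.
{\em Trans.\ Amer.\ Math.\ Soc.} 359 (2007), 2597--2623.

\bibitem{Sk2} S.\ Skryabin. Subrings of invariants for actions of finite
dimensional Hopf algebras. arXiv:1903.06358.

\bibitem{SVO} S.\ Skryabin and F.\ Van Oystaeyen. The Goldie theorem for
$H$-module algebras. {\em J.\ Algebra} 305 (2006), 292--320.

\end{thebibliography}

\end{document}
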